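\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,theorem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
{\theorembodyfont{\rm}
\newtheorem{rem}[thm]{Remark}}
\newenvironment{pf}{\noindent{\em Proof:}}{$\square$\par\medskip}

\newcommand{\ra}{\rightarrow}
\newcommand{\Eff}{\mathrm{Eff}}
\newcommand{\oEff}{\overline{\mathrm{Eff}}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\oM}{{\overline M}}

\title{On the effective cones of Siegel modular threefolds}
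\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The rational maps out of a projective variety are constrained by its
cone of effective divisors. The first question about this cone is
whether its closure has finitely many extremal rays. Hu and Keel
\cite{HK} showed that it does for {\em Mori dream spaces}, the varieties
with finitely generated Cox ring. For varieties of general type
the question is usually hard to decide.

Moduli spaces of pointed curves have been studied closely from
this point of view. The cone of $\oM_{0,6}$ was computed by Hassett and
Tschinkel \cite{HT}, and its Cox ring by Castravet \cite{Ca}.
Polyhedrality fails for $\oM_{1,k}$ with $k\ge 3$ \cite{CC}, for
$\oM_{g,k}$ with $g,k\ge 2$ \cite{Mu}, and for $\oM_{0,k}$ with $k$ large
\cite{CLTU}. Braun \cite{Br} has recently shown that $\oM_{0,7}$ is not a
Mori dream space.

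The threefold $\oM_{0,6}$ belongs to a second classical series. Let
$$X_n=\cA_2(n)^*$$
be Igusa's compactification of the moduli space of complex principally
polarized abelian surfaces with a full level $n$ structure \cite{Ig}.
Then $X_1=\oM_2$ and $X_2=\oM_{0,6}$, while $X_3$ is the resolved
Burkhardt quartic, and $X_n$ is of general type for $n\ge 4$ (see \cite{HS}).
In this language, the theorem of \cite{HT} says that the boundary and the
Humbert surfaces of discriminants $1$ and $4$ generate the effective cone
of $X_2$. For which other levels is there a finite set of generators?

The known results concern parts of the cone, and these parts are
polyhedral. Hulek \cite{Hu} determined the nef classes on $X_n$ in the
plane spanned by the Hodge class and the total boundary. Bruinier and
M\"oller \cite{BM} proved that Heegner divisors span a polyhedral cone
on a large class of orthogonal Shimura varieties. Grushevsky and
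Hulek \cite{GH} study effective cycles in degree three, without level.
To our knowledge, the question has not been decided for any $n\ge 3$.

\

Our main result (Theorem~\ref{thm:main}) answers it for all $n$: the
closed effective cone of $X_n$ is polyhedral only for $n\le 2$, and only
then is $X_n$ a Mori dream space. For $n=5$ and $n\ge 7$ we write down
nef rational classes which span extremal rays and contain no effective
divisor (Theorem~\ref{thm:rays}). For these levels neither the cone of
effective divisors nor the cone of effective curves is closed. Polyhedrality
already fails when the level structure is a single point of order $n$.

The classes come from unramified cyclic covers of curves of genus two.
Each nontrivial character of the deck group cuts out a line bundle in the
Hodge bundle of the cover, which is nef of square zero. Galois conjugate
characters give classes that vanish on the same curves but are in general
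not proportional. The levels $3$, $4$ and $6$ have too few conjugates.
There we use a rational elliptic surface and a K3 surface instead.

\

Several of the ingredients are known. The local systems involved are
Looijenga's Prym representations \cite{Lo}. Hodge eigenbundles were used
by Fedorchuk \cite{Fe} to produce nef divisors on $\oM_{0,k}$, and their
classes are given by Chiodo's formula \cite{Ch}. The model for our rays
is the pair of nef classes of weights $(1,0)$ and $(0,1)$ on a Hilbert
modular surface (see \cite[\S 4]{CKT}). For surfaces, criteria for
non-polyhedrality based on a nef class of square zero appear in \cite{Ra}
and \cite{FPP}. The cone is also studied near a non-big nef class in \cite{Mu}.

\section{Generalities on polyhedral cones}
\label{sect:gen}

Let $X$ be a smooth projective variety and $\N^1(X)$ its real
N\'eron--Severi space. We write $\Eff(X)$ for the convex cone generated by
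the classes of effective divisors and $\oEff(X)$ for its closure. A cone
is {\em polyhedral} if it is generated by finitely many rays, rational or not.
Sums, linear images and linear preimages of polyhedral cones are
polyhedral, and in particular closed.

\subsection{Images and fibers}

\begin{prop}\label{prop:descent}
Assume that $\oEff(X)$ is polyhedral.
\begin{enumerate}
\item[(1)] If $f:X\ra S$ is a surjective morphism to a smooth projective
variety, then $\oEff(S)$ is polyhedral.
\item[(2)] Let $X\ra\bP^1$ be a fibration with generic fiber $F$ and
connected geometric generic fiber $\bar F$. If
$\Pic(F)\ra\Pic(\bar F)$ is surjective, then $\oEff(\bar F)$ is polyhedral.
\end{enumerate}
\end{prop}

\begin{pf}
(1) Let $A$ be very ample and $k=\dim X-\dim S$. For $\alpha\in\N^1(S)$,
the class $f_*(A^k\cdot f^*\alpha)$ is a positive multiple of $\alpha$.
Hence $\oEff(S)$ is the preimage of $\oEff(X)$ under $f^*$.

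(2) By flat base change, an effective divisor on $\bar F$ is linearly
equivalent to an effective divisor defined on $F$. Taking closures, we see
that restriction maps $\Eff(X)$ onto $\Eff(\bar F)$. The image of
$\oEff(X)$ is closed, so it equals $\oEff(\bar F)$.
\end{pf}

On a surface, every irreducible curve of negative square spans an extremal
ray, and every extremal ray of negative square arises this way. So a
surface with infinitely many such curves has a non-polyhedral cone. We also
need the following standard fact.

\begin{prop}\label{prop:K3}
If $S$ is a complex K3 surface of Picard number $20$, then $\oEff(S)$ is
not polyhedral.
\end{prop}

\begin{pf}
The cone $\oEff(S)$ contains the round positive cone, so it has at most one
supporting hyperplane at any nonzero class $z$ with $z^2\ge 0$. Suppose it is
polyhedral. Each extremal ray lies on at least two facets, so it has negative
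square and is spanned by a curve. These finitely many curves span $\N^1(S)$
and are permuted by $\Aut(S)$. Thus $\Aut(S)$ fixes an ample class and is
finite. But Shioda and Inose \cite{SI} proved that $\Aut(S)$ is infinite.
\end{pf}

\subsection{Nef classes of square zero}

\begin{prop}\label{prop:criterion}
Let $X$ be a smooth projective threefold. Let $P,P'\in\N^1(X)$ be linearly
independent rational nef classes such that
\begin{enumerate}
\item[(a)] $P^2$ is numerically trivial;
\item[(b)] every irreducible curve $C$ with $P\cdot C=0$ has $P'\cdot C=0$;
\item[(c)] $P$ is numerically trivial on some prime divisor $E$.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item[(1)] $P\notin\Eff(X)$.
\item[(2)] $P$ spans an extremal ray of $\oEff(X)$.
\item[(3)] For every finite group $G$ of automorphisms fixing $P$, the
invariant cone $\oEff(X)^G$ is not polyhedral.
\item[(4)] The convex cone generated by effective curves on $X$ is not closed.
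\end{enumerate}
\end{prop}

\begin{pf}
Choose $A$ such that $A$ and $A+E$ are very ample, and put
$$q(x,y)=A\cdot x\cdot y,\qquad x,y\in\N^1(X).$$
By the Hodge index theorem, $q$ has signature $(1,\dim\N^1(X)-1)$. Since
$q(P,P)=0$, we have
\begin{equation}\label{eq:index}
q(x,x)\ge 0\ \text{ and }\ q(P,x)=0\quad\Longrightarrow\quad x\in\bR P.
\end{equation}
In particular $q(P,P')>0$.

The curve class $\gamma=A\cdot P$ is a limit of effective classes, with
$P\cdot\gamma=0$ and $P'\cdot\gamma>0$. If $\gamma$ were a positive
combination of irreducible curves, the nef class $P$ would vanish on
each of them, contradicting (b). This proves (4). It also proves (1),
because $A\cdot P$ is effective whenever $P$ is.

For (2) we separate fixed and moving parts, as in \cite[\S 2]{HT}. By the
divisorial Zariski decomposition (\cite{Bo}, \cite[III.1]{Nak}), every
$\alpha\in\oEff(X)$ can be written as $\alpha=M+N$. Here $N$ is an effective
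real divisor, and $M$ lies in the closed cone generated by linear systems
without fixed components. General members of two such systems have no
common component, so $q(M,M)\ge 0$. The function $q(P,-)$ is nonnegative on
$\oEff(X)$. Therefore $q(P,\alpha)=0$ implies $q(P,M)=0$, and then
$M\in\bR P$ by (\ref{eq:index}).

Now let $P=\alpha+\alpha'$ with $\alpha,\alpha'\in\oEff(X)$. Both summands
are orthogonal to $P$, so $\alpha=cP+N$ and $\alpha'=c'P+N'$, and
$$(1-c-c')P=N+N'.$$
If $N+N'\ne 0$, then $1-c-c'>0$, contrary to (1). Hence $N=N'=0$, which
proves (2).

For (3), fix a rational number $s>0$. We claim that
\begin{equation}\label{eq:big}
P+\epsilon(sA-E)\ \text{ is big for all small rational }\epsilon>0.
\end{equation}
Let $\alpha=P+s\epsilon A$, an ample class, and let $k$ be sufficiently
divisible. For $0\le j<k\epsilon$, multiply by sections of $j(A+E)$ and
$(k\epsilon-j)A$ that do not vanish identically on $E$. This gives an inclusion
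$$\cO_E(k\alpha-jE)\subset\cO_E\bigl(k(\alpha+\epsilon A)\bigr).$$
Restricting to $E$ successively $k\epsilon$ times, we obtain
\begin{align*}
h^0\bigl(X,k(\alpha-\epsilon E)\bigr)
&\ge h^0(X,k\alpha)-k\epsilon\, h^0\bigl(E,k(\alpha+\epsilon A)\bigr)\\
&=\frac{k^3}{6}\Bigl(\alpha^3-3\epsilon(\alpha+\epsilon A)^2\cdot E\Bigr)
+O(k^2).
\end{align*}
By (a) and (c), the expression in parentheses equals
$$3s^2\epsilon^2\,P\cdot A^2
+\epsilon^3\bigl(s^3A^3-3(s+1)^2A^2\cdot E\bigr).$$
Since $P\cdot A^2>0$, this is positive for small $\epsilon$, proving
(\ref{eq:big}).

Let $\bar A$ and $\bar E$ be the averages of $A$ and $E$ over $G$. By
(\ref{eq:big}), the cone $\oEff(X)^G+\bR P$ contains $s\bar A-\bar E$ for
all rational $s>0$. If $\oEff(X)^G$ were polyhedral, this cone would be
closed, and so would contain $-\bar E$. Then $cP-\bar E\in\oEff(X)$ for
some $c$, necessarily positive. By (2), the effective class $\bar E$ would
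be a positive multiple of $P$. This contradicts (1).
\end{pf}

\section{Geometry of $X_n$}
\label{sect:geom}

\subsection{The Igusa compactification}
\label{subsect:igusa}

The facts in this subsection can be found in \cite{Ig}, \cite{Nam},
\cite{HS} and \cite[\S\S 2--3]{Hu}. Let $\Gamma(n)\subset\Sp_4(\bZ)$ be the
principal congruence subgroup. The Torelli map identifies $X_1$ with the
coarse space $\oM_2$. The variety $X_n$ is the normalization of $X_1$ in
the field of modular functions for $\Gamma(n)$. In particular there is a
finite surjection $X_n\ra X_d$ whenever $d$ divides $n$. For $n\ge 2$, $X_n$ is
smooth and projective.

For the rest of this section, $n\ge 3$. The level structure identifies the
first homology modulo $n$ with the symplectic module
$$V=(\bZ/n\bZ)^4.$$
A vector of $V$ is {\em primitive} if it has order $n$. The boundary
divisors $D_v\subset X_n$ are indexed by the primitive vectors up to sign.

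Let $L$ be the Hodge line bundle, whose sections are modular forms of weight
one. It is the pull-back of an ample class on the Satake compactification.
The map to the Satake compactification contracts $D_v$ onto a curve. Writing
$F_v$ for a general fiber of $D_v$ over this curve, we have
\begin{equation}\label{eq:numbers}
\begin{gathered}
L^3>0,\qquad L^2\cdot D_v=0,\qquad L\cdot F_v=0,\\
D_v\cdot F_v<0,\qquad D_w\cdot F_v=0\quad (w\ne\pm v).
\end{gathered}
\end{equation}

Let $\cC\ra B$ be a family of stable curves of genus two over a smooth
projective curve. Suppose that the generic fiber is smooth and carries a level $n$
structure, so that $B$ maps to $X_n$. Then $L\cdot B$ is the degree of the
Hodge bundle of the family. A nonseparating node with local equation
$xy=t^k$ and vanishing cycle $\pm v$ contributes $k/n$ to $D_v\cdot B$, and
there are no other contributions.

\subsection{Classes attached to characters}

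Let $\chi:V\ra\bC^*$ be a character of order $m>1$. Write
$\chi(v)=\exp(2\pi\sqrt{-1}\,a_v)$ with $0\le a_v<1$, and define
\begin{equation}\label{eq:P}
P_\chi=L-\frac n2\sum_{\pm v}a_v(1-a_v)\,D_v.
\end{equation}
Each boundary divisor occurs once in the sum. Its coefficient does not
depend on the sign of $v$.

\begin{prop}\label{prop:distinct}
The class $P_\chi$ is nonzero. Two classes $P_\chi$ and $P_\psi$ are
proportional if and only if $\psi=\chi^{\pm1}$.
\end{prop}

\begin{pf}
Clearly $P_\chi=P_{\chi^{-1}}$. By (\ref{eq:numbers}), we have
$P_\chi\cdot L^2=L^3>0$ for all $\chi$, so proportional classes are equal.
If $P_\chi=P_\psi$, intersecting with $F_v$ gives
$\psi(v)=\chi(v)^{\pm1}$. Thus the kernels of $\chi\psi$ and
$\chi\psi^{-1}$ together contain all primitive vectors.

A proper subgroup of $V$ lies in the preimage of a hyperplane of $V/pV$, for some prime $p$
dividing $n$. No vector space is the union of two hyperplanes. By the
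Chinese remainder theorem, two proper subgroups therefore miss some
primitive vector. So one of the two kernels is $V$.
\end{pf}

The character $\chi$ determines a connected \'etale cyclic cover of degree
$m$ of the genus two curve corresponding to a general point of $X_n$. By
stable reduction and resolution of singularities, there is a smooth
projective threefold $Y$ and a generically finite surjection
$$\pi:Y\ra X_n$$
over which the curve and its cover extend to stable families $\cC$ and
$\widetilde\cC$. We may assume that both are smooth away from a simple
normal crossings divisor. The deck group acts on $\widetilde\cC$, by the
uniqueness of stable extensions.

The Hodge bundle of $\widetilde\cC\ra Y$ is the direct sum of the bundles
$\cE_j$, $j\in\bZ/m\bZ$, on which the deck group acts through $\chi^j$. On
a curve $C$ of genus two, $h^0(\omega_C\otimes\eta)=1$ for every nontrivial
$\eta$ of degree zero. So $\cE_j$ is a line bundle for $j\ne 0$.

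The next statement is a case of Chiodo's formula \cite{Ch}. We include a
proof in our normalization.

\begin{prop}\label{prop:class}
For $j\ne0$ we have $c_1(\cE_j)=\pi^*P_{\chi^j}$ in $\N^1(Y)$.
\end{prop}

\begin{pf}
General complete intersections of very ample divisors span the space of
curve classes on $Y$. It suffices to compare degrees on such a curve $B$, and we
may replace $B$ by a finite cover. By Abhyankar's lemma, we may then assume that
the cyclic cover is unramified at the generic points of all fibers of
$\cC_B\ra B$.

Let $f:S\ra B$ be the minimal resolution of $\cC_B$. A node $xy=t^k$ is
replaced by a chain of $(-2)$-curves $C_1,\ldots,C_{k-1}$ joining the two
branches $C_0$ and $C_k$. In the local fundamental group, a meridian of
$C_i$ is the product of a meridian of $C_0$ and the $i$-th power of the
vanishing cycle.

Let $Z$ be the normalization of $S$ in the cyclic cover. It has quotient
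singularities, so the direct images of $\omega_{Z/B}$ agree with those of
the stable model $\widetilde\cC_B$. By the standard description of cyclic covers
\cite[\S 3]{EV2}, the $\chi^j$-part of the direct image of $\omega_{Z/B}$
on $S$ is $\omega_{S/B}\otimes M$, where
$$M\equiv\sum_{\text{nodes}}\ \sum_{i=1}^{k-1}c_iC_i,\qquad c_i=\{ib\}.$$
Here $\{\cdot\}$ is the fractional part, $0\le b<1$, and
$\exp(2\pi\sqrt{-1}\,b)$ is the value of $\chi^j$ on the suitably oriented
vanishing cycle. We have $c_0=c_k=0$, and $b=0$ at a separating node.

Each of the $k$ differences $c_{i+1}-c_i$ equals $b$ or $b-1$. Their sum is
zero, so exactly $kb$ of them equal $b-1$. Hence the node contributes
$$-\sum_{i=0}^{k-1}(c_{i+1}-c_i)^2=-k(1-b)b^2-kb(1-b)^2=-kb(1-b)$$
to $M^2$. Also $M\cdot K_S=0$.

The first higher direct image of $\omega_{Z/B}$ is $\cO_B$, with trivial
action. Thus $R^1f_*(\omega_{S/B}\otimes M)=0$, while
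$f_*(\omega_{S/B}\otimes M)=\cE_j|_B$. Comparing Riemann--Roch for
$\omega_{S/B}\otimes M$ and for $\omega_{S/B}$, we find
$$\deg\cE_j|_B=\deg f_*\omega_{S/B}+\frac12M^2
=L\cdot B-\frac12\sum_{\text{nodes}}kb(1-b).$$
By \S~\ref{subsect:igusa}, the right side is $P_{\chi^j}\cdot B$.
\end{pf}

\begin{prop}\label{prop:nef}
The class $P_\chi$ is nef, and $P_\chi^2$ is numerically trivial.
\end{prop}

\begin{pf}
The Hodge bundle of $\widetilde\cC\ra Y$ is nef by the Fujita--Kawamata
theorem \cite{Ka}. So its summand $\cE_1$ is nef, and so is $P_\chi$.

Let $\cH_1$ be the $\chi$-part of the first relative logarithmic de Rham
cohomology of $\widetilde\cC\ra Y$. The Hodge filtration gives an exact sequence
$$0\ra\cE_1\ra\cH_1\ra\cE_{-1}^{\vee}\ra0.$$
The Gauss--Manin connection on $\cH_1$ is logarithmic with nilpotent
residues. Hence the rational Chern classes of $\cH_1$ vanish
\cite[Appendix B]{EV1}. In particular $c_1(\cE_1)c_1(\cE_{-1})=0$. By
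Proposition~\ref{prop:class}, both factors equal $\pi^*P_\chi$.
\end{pf}

\subsection{The Galois action on characters}

\begin{prop}\label{prop:galois}
Let $j$ be prime to $m$, and let $C\subset X_n$ be an irreducible curve with
$P_\chi\cdot C=0$. Then $P_{\chi^j}\cdot C=0$.
\end{prop}

\begin{pf}
Choose a smooth projective curve $B\ra Y$ mapping onto $C$. We know that
$\deg\cE_1|_B=0$ and must show that $\deg\cE_j|_B=0$.

After a finite base change, the components, nodes and branches of the
generic fiber of $\widetilde\cC_B$ are defined over $\bC(B)$. Normalize
along these nodes. The result is a family $T\ra B$ of nodal curves, with
smooth but possibly disconnected generic fiber, on which the deck group
acts. Its Hodge bundle is an invariant subbundle of that of
$\widetilde\cC_B$, and residues trivialize the quotient. So its
eigenbundles $\cE'_i$, for $i\ne0$, have rank at most one and satisfy
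$\deg\cE'_i=\deg\cE_i|_B$.

Let $B^\circ\subset B$ be the open set over which $T$ is smooth. The first
cohomology of the fibers is a polarized variation of integral Hodge
structure on $B^\circ$. Its $\chi^i$-part $\bH_i$ is a complex local system
with Hodge pieces $\cE'_i$ and $(\cE'_{-i})^\vee$. The degree of $\cE'_i$ is
the integral over $B^\circ$ of the nonnegative curvature form of the Hodge metric.
This degree is zero if and only if $\cE'_i$ is preserved by the
Gauss--Manin connection (see \cite{Pe}).

We claim that $\bH_1$ has abelian monodromy. This is clear if its rank is at
most one. Otherwise the rank is two and $\cE'_1$ is a line subbundle of
degree zero, hence flat. Its orthogonal complement for the flat Hermitian
intersection form is a complementary flat line bundle. This proves the claim.

The local systems $\bH_i$ with $i$ prime to $m$ are the Galois conjugates of
$\bH_1$. Their direct sum is therefore a rational subvariation with abelian
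monodromy. By Deligne \cite[4.2.9]{De}, the identity component of the
Zariski closure of its monodromy group is semisimple. So the monodromy group
is finite. By the theorem of the fixed part \cite[4.1.2]{De}, the
subvariation becomes constant on a finite cover of $B^\circ$. Thus $\cE'_j$ is flat
and has degree zero.
\end{pf}

\section{Analysis of surfaces attached to $X_n$}
\label{sect:surfaces}

\subsection{Products of elliptic curves}

\begin{prop}\label{prop:vertical}
For $n\ge3$ and $\chi\ne1$, the class $P_\chi$ is numerically trivial on
some prime divisor of $X_n$.
\end{prop}

\begin{pf}
Write $\chi(v)=\exp(2\pi\sqrt{-1}\,\langle w,v\rangle/m)$ with $w$
primitive. The symplectic group is transitive on primitive vectors. So there
is an orthogonal decomposition $V=V_1\oplus V_2$ into symplectic planes for
which both components of $w$ are primitive. Then $\chi$ is nontrivial on
$V_1$ and on $V_2$.

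Let $\Lambda$ be the complete modular curve of level $n$. Taking products of
elliptic curves, with level structures $V_1$ and $V_2$, defines a finite morphism
$$\Lambda\times\Lambda\ra X_n$$
onto a prime divisor $E$. We compute the degree of $P_\chi$ on a general
curve $\Lambda\times\{\text{point}\}$. The cusps of $\Lambda$ correspond to
the primitive vectors $\pm v\in V_1$. At the cusp $\pm v$ the curve meets
$D_v$ transversally, and it meets the boundary nowhere else. The degree of
$L$ is $n/12$ times the number of cusps. So the degree of $P_\chi$ is
$$\frac n4\sum_{v\in V_1\text{ primitive}}B_2(a_v),
\qquad B_2(a)=a^2-a+\frac16.$$

Let $r>1$ be the order of $\chi$ on $V_1$. For $d$ dividing $n$, the subgroup
$dV_1$ has $(n/d)^2$ elements, and $\chi$ has order $r/\gcd(r,d)$ on it. From
$\sum_{i=0}^{e-1}B_2(i/e)=1/(6e)$ we get
$$\sum_{v\in dV_1}B_2(a_v)=\frac{n^2}{6r^2}\cdot\frac{\gcd(r,d)^2}{d^2}.$$
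Inclusion--exclusion over the primes dividing $n$ gives
$$\sum_{v\in V_1\text{ primitive}}B_2(a_v)
=\frac{n^2}{6r^2}\prod_{p\mid n}\Bigl(1-\frac{\gcd(r,p)^2}{p^2}\Bigr)=0,$$
since some prime divides $r$.

The same argument applies to the other ruling. The pull-back of $P_\chi$ to
$\Lambda\times\Lambda$ is thus nef and orthogonal to an ample class. By the
Hodge index theorem it is numerically trivial.
\end{pf}

\subsection{Level three and cubic surfaces}

The threefold $X_3$ is the blow-up of the Burkhardt quartic
$$y_0(y_0^3+y_1^3+y_2^3+y_3^3+y_4^3)+3y_1y_2y_3y_4=0$$
at its $45$ nodes \cite{HW}.

\begin{prop}\label{prop:three}
The cone $\oEff(X_3)$ is not polyhedral.
\end{prop}

\begin{pf}
Put $g=y_0^3+\ldots+y_4^3$ and $h=y_1y_2y_3$. The rational function
$$t=\frac{y_4}{y_0}=-\frac{g}{3h}$$
defines a morphism from the quartic to $\bP^1$ away from the nine nodes
$$y_0=y_4=y_1^3+y_2^3+y_3^3=y_1y_2y_3=0.$$
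At each of these nodes, $y_0,y_4,g,h$ generate the maximal ideal. Hence $t$
extends to a morphism $X_3\ra\bP^1$. Its generic fiber $F$ is the blow-up,
at these nine points, of the smooth cubic surface
$$\Sigma:\quad(1+t^3)y_0^3+y_1^3+y_2^3+y_3^3+3t\,y_1y_2y_3=0$$
over $\bC(t)$.

Let $\zeta$ be a primitive cube root of unity. On the plane $y_2+y_3=ty_1$,
the equation of $\Sigma$ becomes $(1+t^3)(y_0^3+y_1^3)=0$. This gives three
lines
\begin{equation}\label{eq:lines}
y_2+y_3=ty_1,\quad y_0=-\zeta^ky_1\qquad(k=0,1,2)
\end{equation}
through $(0,0,1,-1)$. The cyclic permutations of $y_1,y_2,y_3$ and the map
$(y_2,y_3)\mapsto(\zeta y_2,\zeta^2y_3)$ preserve $\Sigma$. They generate a group
which is transitive on the nine points. Each line (\ref{eq:lines}) meets
$y_0=0$ only once, so the translates are $27$ distinct lines, three through
each point. All of them are defined over $\bC(t)$. Together with the nine
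exceptional curves they generate $\Pic(\bar F)$. Thus
Proposition~\ref{prop:descent}(2) applies.

The line $\ell=\{y_0=y_1=0\}$ meets $\Sigma$ transversally in three of the
nine points. Let $R$ be the blow-up of $\Sigma$ at these three points, over
an algebraic closure of $\bC(t)$. There is a birational morphism
$\bar F\ra R$. The planes through $\ell$ make $R$ a relatively minimal
rational elliptic surface with a section, whose fibers are the plane
sections of $\Sigma$.

A reducible plane section contains a line. This line meets $\ell$, so it
passes through one of the three points. By (\ref{eq:lines}), the nine such
lines lie in the three planes $y_0=-\zeta^ky_1$, three in each. So there are
exactly three reducible fibers, each with three components. By the
Shioda--Tate formula, the Mordell--Weil group has rank
$$10-2-3\cdot2=2.$$
Hence $R$ has infinitely many sections, all of them $(-1)$-curves, and
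$\oEff(R)$ is not polyhedral. By Proposition~\ref{prop:descent}, neither
$\oEff(\bar F)$ nor $\oEff(X_3)$ is polyhedral.
\end{pf}

\subsection{Level four and a K3 surface}

The surface used here is one of Hirzebruch's coverings of the complete
quadrilateral \cite{Hi}.

\begin{prop}\label{prop:four}
There is a surjective morphism from $X_4$ to a K3 surface of Picard number
$20$. Consequently $\oEff(X_4)$ is not polyhedral.
\end{prop}

\begin{pf}
The cover $X_4\ra X_2=\oM_{0,6}$ is Galois with group
$$\Gamma(2)/\!\pm\!\Gamma(4)\simeq(\bZ/2\bZ)^9.$$
It is \'etale over $M_{0,6}$. Indeed, an automorphism of a smooth curve of genus
two that acts trivially on two-torsion fixes all Weierstrass points, and so
acts as $\pm1$ on the Jacobian. Since $H_1(M_{0,6},\bZ)\simeq\bZ^9$, this
is the maximal unramified abelian cover of exponent two. Therefore every
invertible regular function on $M_{0,6}$ is a square in $\bC(X_4)$.

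Let $S$ be the normalization of $\oM_{0,5}$ in the field obtained by
adjoining the square roots of all invertible functions on $M_{0,5}$. As
$X_4$ is normal, the composite $X_4\ra\oM_{0,6}\ra\oM_{0,5}$ lifts to a
surjection $X_4\ra S$. It remains to identify $S$.

Let $\Delta_{ij}$ be the ten boundary curves of $\oM_{0,5}$ and $\mu_{ij}$
their meridians. The surface $M_{0,5}$ is the complement of six lines in
$\bP^2$. So the Galois group $H_1(M_{0,5},\bZ/2\bZ)$ of $S$ has order $32$. It is generated
by the six $\mu_{ij}$ with $i,j\le4$, with the single relation that their sum
is zero. The meridians of two boundary curves that meet are independent, so
$S$ is smooth. Its canonical class is the pull-back of
$$K_{\oM_{0,5}}+\frac12\sum\Delta_{ij}\equiv0.$$

The curve $\Delta_{45}$ meets $\Delta_{12},\Delta_{13},\Delta_{23}$, and
$\mu_{45}=\mu_{12}+\mu_{13}+\mu_{23}$. Its decomposition group is generated
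by these meridians and has order $8$. By symmetry, the preimage in $S$ of
each boundary curve has four components.

Consider the map $\oM_{0,5}\ra\oM_{0,4}$ forgetting the fourth point. It
lifts to $S\ra Q$, where $Q\ra\oM_{0,4}$ is the $(\bZ/2\bZ)^2$-cover
branched at the three boundary points. The loops in a general fiber of $M_{0,5}\ra M_{0,4}$ generate
the subgroup $\langle\mu_{14},\mu_{24},\mu_{34}\rangle$, of index four. So
$S\ra Q$ has connected fibers. The three singular fibers of the forgetful map
have six components in all. Their preimages give $24$ curves lying in six
fibers of $S\ra Q$. Hence the Picard number of $S$ is at least
$$2+(24-6)=20.$$
By the classification of surfaces with numerically trivial canonical class,
$S$ is a K3 surface of Picard number $20$. The last assertion follows from
Propositions~\ref{prop:K3} and \ref{prop:descent}(1).
\end{pf}

\section{The effective cone of $X_n$}

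The classification of the levels is as follows.

\begin{thm}\label{thm:main}
For $n\ge1$, the following are equivalent:
\begin{enumerate}
\item[(1)] $X_n$ is a Mori dream space;
\item[(2)] $\oEff(X_n)$ is polyhedral;
\item[(3)] $n\le2$.
\end{enumerate}
\end{thm}

For most levels we can say where polyhedrality fails.

\begin{thm}\label{thm:rays}
Let $\chi$ be a character of $(\bZ/n\bZ)^4$ whose order $m$ is $5$ or at
least $7$, and let $P_\chi$ be the class (\ref{eq:P}).
\begin{enumerate}
\item[(1)] $P_\chi$ is nef and spans an extremal ray of $\oEff(X_n)$. It is
not numerically equivalent to any effective real divisor.
\item[(2)] If $G\subset\Sp_4(\bZ/n\bZ)$ preserves $\{\chi,\chi^{-1}\}$, then
$\oEff(X_n/G)$ is not polyhedral.
\item[(3)] The cones generated by effective divisors and by effective curves
on $X_n$ are not closed.
\end{enumerate}
\end{thm}

\subsection{Proofs of the theorems}

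\noindent{\em Proof of Theorem~\ref{thm:rays}:}
Since $m\notin\{1,2,3,4,6\}$, there is an integer $j$ prime to $m$ with
$j\not\equiv\pm1\pmod m$. Put
$$P=P_\chi,\qquad P'=P_{\chi^j}.$$
These classes are linearly independent by Proposition~\ref{prop:distinct}
and nef by Proposition~\ref{prop:nef}. Hypotheses (a), (b) and (c) of
Proposition~\ref{prop:criterion} hold by Propositions~\ref{prop:nef},
\ref{prop:galois} and \ref{prop:vertical} respectively. This gives (1) and (3).

The group $G$ fixes $P_\chi$, by (\ref{eq:P}). The quotient $X_n/G$ is
$\bQ$-factorial, and pull-back identifies $\oEff(X_n/G)$ with
$\oEff(X_n)^G$. So (2) follows from Proposition~\ref{prop:criterion}(3).
$\square$

\

\noindent{\em Proof of Theorem~\ref{thm:main}:}
That (1) implies (2) is proved in \cite{HK}. The Cox ring of $X_2=\oM_{0,6}$
is finitely generated \cite{Ca}. Taking invariants, the same holds for its
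finite quotient $X_1$. So (3) implies (1).

Now let $n\ge3$. If $n\notin\{3,4,6\}$, apply Theorem~\ref{thm:rays}(2) to a
character of order $n$ and the trivial group. The cases $n=3$ and $n=4$ are
Propositions~\ref{prop:three} and \ref{prop:four}. The case $n=6$ follows
from Proposition~\ref{prop:descent}(1), applied to $X_6\ra X_3$. In every
case $\oEff(X_n)$ is not polyhedral, so (2) implies (3). $\square$

\subsection{Remarks on the extremal rays}

\begin{rem}
By Proposition~\ref{prop:distinct}, the rays of Theorem~\ref{thm:rays}
correspond bijectively to the pairs $\{\chi,\chi^{-1}\}$. For a prime $p\ge5$
we obtain $(p^4-1)/2$ non-effective extremal rays on $X_p$. For instance, $X_5$ has $312$ such
rays. None of these nef classes is semiample.
\end{rem}

\begin{rem}
Some restriction on the order of $\chi$ is necessary. When $m=2$, the Prym
variety of the cover is the elliptic curve branched over four of the six
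Weierstrass points. The class $P_\chi$ is then a multiple of the fiber class of the
corresponding cross-ratio map $X_n\ra\oM_{0,6}\ra\oM_{0,4}$. We do not decide
whether $\Eff(X_n)$ is closed for $n=3,4,6$.
\end{rem}

\subsection{Other modular threefolds}

Take $\chi$ of order $n$ and let $G$ be its stabilizer. Then $X_n/G$
compactifies the moduli space of principally polarized abelian surfaces with
a point of order $n$. By Theorem~\ref{thm:rays}(2), its closed effective cone
is not polyhedral for $n=5$ and $n\ge7$.

Finally, the failure of polyhedrality does not depend on the choice of fan.
Let $X'$ be any smooth projective toroidal compactification of $\cA_2(n)$,
with $n\ge3$. It contains the corank one partial compactification, whose
complement in $X_n$ has codimension two. So birational transform of divisors
gives a linear map $\N^1(X')\ra\N^1(X_n)$ carrying $\Eff(X')$ onto
$\Eff(X_n)$. If $\oEff(X')$ were polyhedral, its image would be closed and
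hence equal to $\oEff(X_n)$, contrary to Theorem~\ref{thm:main}. Thus
$\oEff(X')$ is not polyhedral, and $X'$ is not a Mori dream space.

\end{document}
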